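\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\yp}{\langle y\rangle_+}
\newcommand{\ym}{\langle y\rangle_-}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Eigenfunction bounds for the Hermite operator]
{A short proof of the weighted $L^p$ eigenfunction bounds for the Hermite operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted $L^p$ bounds of Koch and Tataru for
eigenfunctions and quasimodes of $H=-\Delta+x^2$ in $\R^n$, for all $n\ge1$
and the full range of $p$. It rests on a three term inequality for the moments
of an eigenfunction, and on the convexity of Mehler's phase as a function of
the square root of time.
\end{abstract}

\maketitle

\section{Introduction}

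On a compact manifold the sharp $L^p$ bounds for spectral clusters are due to
Sogge \cite{So}. For the Hermite operator $H=-\Delta+x^2$ in $\R^n$ there is
an additional difficulty: an eigenfunction with eigenvalue $\la^2$ slows down
and accumulates near the sphere $|x|=\la$. After work of Thangavelu
\cite{Th1}, \cite{Th2} and Karadzhov \cite{Ka}, this effect was described by
Koch and Tataru \cite[Theorem 3]{KT}, who proved sharp estimates with weights
depending on the distance to the sphere. The purpose of this article is to
give a simpler proof of their theorem, including the bounds for quasimodes and
the weights outside the sphere.

The proof in \cite{KT} has two substantial steps. One is an $L^2$ bound near
the sphere, obtained from a Carleman type commutator argument with specially
constructed weights. The other is a variable coefficient Strichartz estimate,
which is taken from the wave packet analysis in \cite{KT2} and applied on a
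covering by balls. Koch, Tataru and Zworski \cite{KTZ} developed these ideas
in a semiclassical setting. For exact eigenfunctions Jeong, Lee and Ryu
\cite{JLR1}, \cite{JLR2} found a more elementary route, which also yields
further estimates. They integrate Mehler's kernel over a full period. Critical
points of the phase then coalesce, and are handled by decompositions in time
and in angle.

We keep from \cite{KT} the scales and the plan of treating
$p=2$, $\frac{2(n+1)}{n-1}$, $\infty$ in turn, but we replace both substantial
steps. In the next section we prove a restriction type estimate which holds on
a whole ball at once. The use of Mehler's formula for this purpose goes back
to Thangavelu \cite{Th2}. Working with short times is as in \cite{So}, and the
interpolation is modeled on Stein's proof of the endpoint restriction theorem.
What makes the argument short is that, for the times which matter, the phase
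is uniformly convex in $\sqrt t$. One application of van der Corput's lemma
then suffices.

The theorem is stated and proved in Section 3, and Section 4 comments on its
scope. The commutator argument is replaced by the following inequality for
eigenfunctions with eigenvalue $\la^2$:
\begin{equation}\label{moment}
\int_{\R^n}\Big(\frac{|x|}{\la}\Big)^{2k}|\phi|^2\,dx\le
\frac{e^{k^3/\la^4}}{\sqrt{k+1}}\,\|\phi\|_{L^2}^2,\qquad k=0,1,2,\dots
\end{equation}
It gives both the sharp bound for the mass near the sphere and the decay
outside it. Behind \eqref{moment} is a recursion of Kramers--Pasternack type,
which is known as an identity for states of fixed angular momentum; see
Cordero-Soto and Suslov \cite{CS}. The idea of reading off edge estimates from
a moment recursion comes from random matrix theory; see Ledoux \cite{Le} and
the references there. We have not seen it applied to the present problem.

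\section{A short time estimate from the Schr\"odinger kernel}

Throughout, $n\ge1$, $\la\ge1$, and
\[
w=\la^2-x^2,\qquad L=H-\la^2=-\Delta-w,\qquad q=\frac{2(n+1)}{n-1},
\]
with $q=\infty$ if $n=1$. We write $\|\cdot\|$ for the norm in $L^2(\R^n)$.
Implicit constants depend only on $n$ and, where these occur, on the exponents
$p$ and $N$.

We recall three classical facts.

\emph{Mehler's formula} (see \cite{Th1}, \cite[Section 2]{JLR1}). For
$0<t<\frac\pi2$ the kernel of $e^{-itH}$ at $(x,z)$ is
\[
(2\pi i\sin 2t)^{-\frac n2}\,e^{i(a\cot t-b\tan t)},\qquad
a=\frac{|x-z|^2}4,\quad b=\frac{|x+z|^2}4 .
\]

\emph{Van der Corput's lemma} \cite[Chapter VIII]{St2}. If $\Psi$ is real and
$\Psi''\ge\kappa>0$ on an interval $I$, then
$|\int_Ie^{i\Psi}h\,dr|\lesssim
\kappa^{-1/2}(\|h\|_{L^\infty(I)}+\|h'\|_{L^1(I)})$.

\emph{Stein's interpolation theorem} \cite{St1}. Let $A_\zeta$ be a bounded
analytic family of operators on $L^2$ in the strip $0\le\Re\zeta\le d$.
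Suppose that $\|A_\zeta\|_{L^2\to L^2}\le K_0$ for $\Re\zeta=0$ and
$\|A_\zeta\|_{L^1\to L^\infty}\le K_1$ for $\Re\zeta=d$. Then
$\|A_{\theta d}\|_{L^{p'}\to L^p}\le K_0^{1-\theta}K_1^\theta$ for
$0\le\theta\le1$ and $\frac1p=\frac{1-\theta}2$.

\smallskip

A classical particle of energy $\la^2$ needs a time at least of order
$\mu/\la$ to cross the shell $w\approx\mu^2$. This is the time scale in the
following estimate.

\begin{theorem}\label{short}
Let $0<\mu\le\la$ and let $B$ be the ball $\{w\ge\mu^2\}$. Then every Schwartz
function $v$ satisfies
\[
\mu^{\frac1{n+1}}\|v\|_{L^q(B)}\lesssim
\Big(\frac\la\mu\Big)^{\frac12}\|v\|+\Big(\frac\mu\la\Big)^{\frac12}\|Lv\| .
\]
\end{theorem}

\begin{proof}
Set $T=\frac{\mu}{4\la}\le\frac14$. For fixed $0<\varepsilon<T$ the operators
\[
A_\zeta=\frac{\zeta}{(1+\zeta)^2}\int_\varepsilon^T
t^{\zeta-1}\Big(1-\frac tT\Big)^2\,1_B\,e^{-itL}\,1_B\,dt
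\]
form a bounded analytic family in $0\le\Re\zeta\le\frac{n+1}2$. We estimate
them on the two edges of the strip, uniformly in $\varepsilon$.

\smallskip
(i) \emph{If $\zeta=i\gamma$ then $\|A_\zeta\|_{L^2\to L^2}\lesssim1$.}
On $[0,T]$ the factor $(1-t/T)^2$ is an average of characteristic functions of
intervals. By the spectral theorem it is therefore enough to show that
\[
\Big|\gamma\int_It^{i\gamma-1}e^{-its}\,dt\Big|\lesssim1+\gamma^2
\]
for all $s\in\R$ and all compact intervals $I\subset(0,\infty)$. On the part
of $I$ where $t|s|\le1$ we replace $e^{-its}$ by $1$. The error is at most
$|\gamma|$, and the resulting expression is at most $2$. On the part where
$t|s|\ge1$ an integration by parts gives the bound $|\gamma|(3+|\gamma|)$.

\smallskip
(ii) \emph{If $\zeta=\frac{n+1}2+i\gamma$ then
$\|A_\zeta\|_{L^1\to L^\infty}\lesssim\mu^{-1}$.}
We use Mehler's formula and substitute $t=r^2$. Up to a factor
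$O((1+|\gamma|)^{-1})$, the kernel of $A_\zeta$ at $x,z\in B$ is
$\int_{\sqrt\varepsilon}^{\sqrt T}e^{i\Psi}h\,dr$, where
\[
\Psi=\la^2t+a\cot t-b\tan t+\gamma\log t,\qquad
h=\Big(\frac t{\sin2t}\Big)^{\frac n2}\Big(1-\frac tT\Big)^2 .
\]
The amplitude $h$ is a product of two bounded monotone functions, so its size
and its total variation are $O(1)$. Since
$\partial_r^2=2\partial_t+4t\partial_t^2$,
\[
\frac12\,\partial_r^2\Psi=\la^2+a\,\frac{4t\cot t-1}{\sin^2t}
-b\,\frac{1+4t\tan t}{\cos^2t}-\frac\gamma{r^2}.
\]
For $0<t\le\frac14$ the first fraction is positive and the second is at most
$1+8t^2$. The midpoint of $x$ and $z$ lies in $B$, that is,
$b\le\la^2-\mu^2$. Hence
\[
\frac12\,\partial_r^2\Psi\ge\mu^2-8\la^2T^2-\frac{|\gamma|}{r^2}
=\frac{\mu^2}2-\frac{|\gamma|}{r^2}.
\]
By van der Corput's lemma the range $r\ge2|\gamma|^{1/2}\mu^{-1}$ contributes
$O(\mu^{-1})$ to the integral. The remaining range contributes
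$O(|\gamma|^{1/2}\mu^{-1})$ because of its length. This proves (ii).

\smallskip
Interpolation with $\theta=\frac2{n+1}$ gives
$\|A_1\|_{L^{q'}\to L^q}\lesssim\mu^{-\frac2{n+1}}$. Let $f$ be bounded and
supported in $B$. Taking the real part of $\langle A_1f,f\rangle$ and letting
$\varepsilon\to0$, we obtain
\[
T\langle F(TL)f,f\rangle\lesssim\mu^{-\frac2{n+1}}\|f\|_{L^{q'}}^2,
\]
where
\[
F(s)=\int_0^1(1-t)^2\cos st\,dt=\frac{2(s-\sin s)}{s^3}\approx\frac1{1+s^2}.
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
|\langle v,f\rangle|^2&\le\langle F(TL)^{-1}v,v\rangle\,\langle F(TL)f,f\rangle\\
&\lesssim\big(T^{-1}\|v\|^2+T\|Lv\|^2\big)\,\mu^{-\frac2{n+1}}\|f\|_{L^{q'}}^2,
\end{align*}
and the theorem follows by duality.
\end{proof}

\section{The weighted $L^p$ bounds}

We use the regions of \cite{KT}, namely the shells
\[
D_j^{int}=\big\{2^{-2(j+1)}\la\le\la-|x|\le2^{-2(j-1)}\la\big\},\qquad
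1\le2^j\le\la^{\frac23},
\]
together with
\[
D^{bd}=\big\{\,||x|-\la|\le\la^{-\frac13}\big\},\qquad
D^{ext}=\big\{|x|>\la+\tfrac12\la^{-\frac13}\big\}.
\]
The norm in $l^\infty_\la L^p$ is the largest of the $L^p$ norms over these
sets. We also write
\[
y=\la^{-\frac23}w,\qquad\langle y\rangle_\pm=1+\max(\pm y,0),\qquad
\delta=\frac12-\frac1p .
\]
The spectrum of $H$ is $\{n,n+2,n+4,\dots\}$, and $P_E$ denotes the orthogonal
projection onto the eigenspace with eigenvalue $E$.

\begin{theorem}[Koch--Tataru]\label{main}
a) If $2\le p\le q$ and $\phi$ is in the domain of $H$, then
\[
\big\|\la^{\frac13-\frac n3\delta}\,\yp^{-\frac14+\frac{n+3}4\delta}\,
\ym^{1-\frac n2\delta}\,\phi\big\|_{l^\infty_\la L^p}
\lesssim\|\phi\|+\|(H-\la^2)\phi\| .
\]

b) If $q\le p\le\infty$ and $\phi\in L^2$, then for every $N$
\[
\big\|\la^{\frac13-\frac n3\delta}\,\yp^{\frac12-\frac n2\delta}\,
\ym^{N}\,P_{\la^2}\phi\big\|_{l^\infty_\la L^p}\lesssim\|\phi\| .
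\]
\end{theorem}

Before the proof we put the estimates in a more convenient form. Hermite
expansions converge in the graph norm of $H$. By Fatou's lemma, and after
taking real and imaginary parts, we may thus assume that $\phi$ is a real
finite linear combination of Hermite functions with
\[
\|\phi\|+\|L\phi\|\le1 .
\]
In part b) we may also assume that $L\phi=0$ and that $N$ is a positive
integer.

With $\mu=2^{-j}\la$, the set $D_j^{int}$ is contained in
\[
S_\mu=\{\mu^2/4\le w\le8\mu^2\},\qquad\la^{\frac13}\le\mu\le\la,
\]
while $D^{bd}$ and $D^{ext}$ are contained in $\Omega=\{y\le2\}$. The local
frequency is measured by
\[
\omega=(\la^{\frac23}+|w|)^{\frac12}.
\]
On $S_\mu$ we have $\omega\approx\mu$, $\yp\approx\la^{-2/3}\mu^2$ and
$\ym=1$. On $\Omega$ we have $\yp\approx1$ and
$\ym\approx\la^{-2/3}\omega^2$. Consequently part a) follows from
\begin{equation}\label{A}
\|\phi\|_{L^p(S_\mu)}\lesssim
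\mu^{-\delta}\Big(\frac\mu\la\Big)^{\frac{1-(n+1)\delta}2},\qquad
\|\omega^{2-n\delta}\phi\|_{L^p(\Omega)}\lesssim\la^{\frac13},
\end{equation}
and part b) from
\begin{equation}\label{B}
\|\phi\|_{L^p(S_\mu)}\lesssim\mu^{n\delta-1},\qquad
\|\ym^N\phi\|_{L^p(\Omega)}\lesssim\la^{\frac{n\delta-1}3}.
\end{equation}
We prove these for all real $\mu\in[\la^{1/3},\la]$. For later use we note
that $|x|\le\la+\omega$ and $\omega\ge\la^{1/3}$, so that almost everywhere
\begin{equation}\label{om}
|\nabla\omega|=\frac{|x|}\omega\le2\la^{\frac23}\le2\omega^2 .
\end{equation}

\subsection*{Proof of Theorem \ref{main}: the $L^2$ bound}
We begin with the moments.

\begin{lemma}\label{mom}
If $H\phi=\la^2\phi$, then \eqref{moment} holds.
\end{lemma}

\begin{proof}
We may take $\phi$ real with $\|\phi\|=1$. Put
\[
M_k=\int|x|^{2k}\phi^2\,dx,\qquad G_k=\int|x|^{2k}|\nabla\phi|^2\,dx,\qquad
M_{-1}=0,
\]
and let $X=|x|^{2k}x$, so that $\operatorname{div}X=(2k+n)|x|^{2k}$. We
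multiply the equation $-\Delta\phi=w\phi$ first by $|x|^{2k}\phi$ and then by
$X\cdot\nabla\phi$. Integration by parts gives
\begin{gather*}
G_k=\la^2M_k-M_{k+1}+k(2k+n-2)M_{k-1},\\
\int\nabla\phi\cdot(DX)\nabla\phi\,dx-\big(k+\tfrac n2\big)G_k
=\big(k+1+\tfrac n2\big)M_{k+1}-\big(k+\tfrac n2\big)\la^2M_k .
\end{gather*}
The matrix $DX$ is symmetric with largest eigenvalue $(2k+1)|x|^{2k}$. So the
left side of the second identity is at most $(k+1-\frac n2)G_k$. Substituting
the first identity, we find
\[
(2k+2)M_{k+1}\le(2k+1)\la^2M_k+2k\big(k^2-(\tfrac n2-1)^2\big)M_{k-1}.
\]
The last coefficient is at most $2k^3$. Set $m_k=\sqrt{k+1}\,\la^{-2k}M_k$.
Since
\[
\frac{2k+1}{2k+2}\sqrt{\frac{k+2}{k+1}}\le1,\qquad
\frac{\sqrt{k(k+2)}}{k+1}\le1,
\]
it follows that
\[
m_{k+1}\le m_k+k^2\la^{-4}m_{k-1},\qquad m_0=1,\quad m_{-1}=0 .
\]
By induction $m_k\le e^{k^3/\la^4}$, which is \eqref{moment}.
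\end{proof}

We now return to a general $\phi$ with $\|\phi\|+\|L\phi\|\le1$ and show that
\begin{equation}\label{mass}
\|\phi\|_{L^2(w\le\mu^2)}\lesssim\Big(\frac\mu\la\Big)^{\frac12}
\qquad\text{for all }\mu\ge\la^{\frac13}.
\end{equation}
For an eigenvalue $E$ let $s_E=|E-\la^2|$ and $\nu=(\mu^2+s_E)^{1/2}$. We
claim that
\[
\|P_E\phi\|_{L^2(w\le\mu^2)}^2\lesssim\frac\nu\la\,\|P_E\phi\|^2 .
\]
This is trivial if $\nu\ge\la/2$. Otherwise $E\approx\la^2$ and
$\nu^2\le E/3$, and we apply Lemma \ref{mom} with the eigenvalue $E$ and with
$k=\lfloor E/\nu^2\rfloor$. Where $w\le\mu^2$ we have $x^2\ge E-\nu^2$, hence
$(x^2/E)^k\gtrsim1$. Moreover $k^3/E^2\le E/\mu^6\lesssim1$ and
$(k+1)^{-1/2}\lesssim\nu/\la$. This proves the claim.

Since $\nu^2\le\mu^2(1+s_E)$, summation over $E$ gives
\begin{align*}
\Big(\frac\la\mu\Big)^{\frac12}\|\phi\|_{L^2(w\le\mu^2)}
&\lesssim\sum_E(1+s_E)^{\frac14}\|P_E\phi\|\\
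&\le\Big(\sum_E(1+s_E)^{-\frac32}\Big)^{\frac12}\big(\|\phi\|+\|L\phi\|\big).
\end{align*}
The last sum is $O(1)$ because distinct eigenvalues differ by at least $2$.
Thus \eqref{mass} holds.

For eigenfunctions we also have the decay estimate
\begin{equation}\label{tail}
\|\ym^N\phi\|_{L^2(y\le3)}\lesssim\la^{-\frac13}\qquad\text{if }L\phi=0 .
\end{equation}
Indeed, the region $0\le y\le3$ is covered by \eqref{mass}. For $y<0$ we have
$x^2/\la^2=1+\la^{-4/3}|y|$, so Bernoulli's inequality gives
$\ym\le(x^2/\la^2)^{\lceil\la^{4/3}\rceil}$. It remains to use \eqref{moment}
with $k=2N\lceil\la^{4/3}\rceil$.

\subsection*{Proof of Theorem \ref{main}: the range $2\le p\le q$}
Let $g$ be real and locally Lipschitz, with $g$ and $\nabla g$ of polynomial
growth. Multiplying $-\Delta\phi=w\phi+L\phi$ by $g^2\phi$ and integrating, we
get the energy identity
\begin{equation}\label{energy}
\|\nabla(g\phi)\|^2=\int\big(wg^2+|\nabla g|^2\big)\phi^2+g^2\phi\,L\phi\;dx .
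\end{equation}
Fix a smooth function $0\le\chi_0\le1$ which equals $1$ on $(-\infty,8]$ and
$0$ on $[9,\infty)$. For $\la^{1/3}\le\mu\le\la$ put
\[
\chi=\chi_0(w/\mu^2),\qquad\tau=\mu/\la\le1 .
\]
The derivatives of $\chi$ are supported where $8\mu^2\le w\le9\mu^2$, and
there $|x|\le\la$. From this and \eqref{mass},
\begin{equation}\label{cut}
|\nabla\chi|^2+|\nabla^2\chi|\lesssim\la^2\mu^{-4}\le\tau^{-1},\qquad
\|\phi\|_{L^2(\operatorname{supp}\chi)}\lesssim\tau^{\frac12}.
\end{equation}

\smallskip
\textbf{a) The shells $S_\mu$.}
We use \eqref{energy} with $g=\partial_i\chi$. By \eqref{cut} we have
$wg^2+|\nabla g|^2\lesssim\tau^{-2}$ and $g^2\lesssim\tau^{-1}$, and therefore
$\|\nabla(\phi\,\partial_i\chi)\|^2\lesssim\tau^{-1}$. Since
\[
L(\chi\phi)=\chi L\phi-2\operatorname{div}(\phi\nabla\chi)+\phi\,\Delta\chi,
\]
it follows that
\[
\|\chi\phi\|\lesssim\tau^{\frac12},\qquad
\|L(\chi\phi)\|\lesssim\tau^{-\frac12}.
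\]
Theorem \ref{short}, applied to $v=\chi\phi$ with $\mu/2$ in place of $\mu$,
now yields
\begin{equation}\label{Lq}
\|\phi\|_{L^q(S_\mu)}\lesssim\mu^{-\frac1{n+1}} .
\end{equation}
The exponent $q$ corresponds to $\delta=\frac1{n+1}$, so H\"older's inequality
between \eqref{mass} and \eqref{Lq} gives the first bound in \eqref{A}.

\smallskip
\textbf{b) The region $\Omega$.}
Take $\mu=\la^{1/3}$, so that $\chi=1$ on $\Omega$ and $\tau=\la^{-2/3}$. Put
$g=\omega\chi$ and $u=g\phi$. On the support of $\chi$ we have, by \eqref{om}
and \eqref{cut},
\[
0\le\omega^2+w\lesssim\la^{\frac23},\qquad|\nabla g|\lesssim\la^{\frac23},
\qquad g^2|\phi|\le\omega|u| .
\]
The $L^2$ norm of $\phi$ on this set is $O(\la^{-1/3})$. Adding
$\|\omega u\|^2$ to both sides of \eqref{energy}, we obtain
\begin{align*}
\|\nabla u\|^2+\|\omega u\|^2
&=\int g^2\phi\,\big((\omega^2+w)\phi+L\phi\big)+|\nabla g|^2\phi^2\,dx\\
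&\lesssim\la^{\frac13}\|\omega u\|+\la^{\frac23}.
\end{align*}
Hence $\|\nabla u\|+\|\omega u\|\lesssim\la^{1/3}$.

As $n\delta<1$, the rescaled Sobolev inequality
$\sigma^{1-n\delta}\|f\|_{L^p}\lesssim\|\nabla f\|+\sigma\|f\|$ holds for all
$\sigma>0$. We apply it to $f=\beta(\omega/\sigma)u$, where
$\sum_{\sigma\in2^{\mathbb Z}}\beta(\cdot/\sigma)=1$ is a smooth dyadic
partition of unity on $(0,\infty)$. The gradient of $\beta(\omega/\sigma)$ is
$O(\omega)$ by \eqref{om}. Since the pieces have bounded overlap and $p\ge2$,
summing the squares gives
\[
\|\omega^{1-n\delta}u\|_{L^p}\lesssim\|\nabla u\|+\|\omega u\|
\lesssim\la^{\frac13}.
\]
On $\Omega$ we have $u=\omega\phi$, so this is the second bound in \eqref{A}.
Part a) of the theorem is proved.

\subsection*{Proof of Theorem \ref{main}: the range $q\le p\le\infty$}
Now $L\phi=0$. Fix a point $x$, write $\omega_0=\omega(x)$, and let $B_x$ be
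the ball of radius $(5\omega_0)^{-1}$ about $x$. Since
$|x|\le2\la^{2/3}\omega_0$, for $z\in B_x$ we have
\[
|w(z)-w(x)|\le\tfrac45\la^{\frac23}+\tfrac1{25}\le\la^{\frac23}.
\]
Thus $|y-y(x)|\le1$ and $|w|\le\omega_0^2$ on $B_x$. In particular
\[
\Delta(\phi^2)=2|\nabla\phi|^2-2w\phi^2\ge-2\omega_0^2\phi^2\qquad\text{on }B_x .
\]
We use the standard device of adding a variable: the function
$e^{2\omega_0s}\phi(z)^2$ is subharmonic in $(z,s)\in B_x\times\R$. The mean
value inequality on the ball of radius $(5\omega_0)^{-1}$ about $(x,0)$,
followed by H\"older's inequality, gives
\[
|\phi(x)|\lesssim\omega_0^{\frac n2}\|\phi\|_{L^2(B_x)}
\lesssim\omega_0^{\frac nq}\|\phi\|_{L^q(B_x)} .
\]

(i) If $x\in\Omega$, then $B_x\subset\{y\le3\}$ and $\ym$ varies by at most a
bounded factor on $B_x$. We bound the $L^2$ norm by \eqref{tail}. Since
$\omega\approx\la^{1/3}\ym^{1/2}$ on $\Omega$ and $N$ is arbitrary, we get
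\begin{equation}\label{supout}
\|\ym^N\phi\|_{L^\infty(\Omega)}\lesssim\la^{\frac13(\frac n2-1)} .
\end{equation}

(ii) If $x\notin\Omega$, then $B_x\subset S_\mu$ with
$\mu=w(x)^{1/2}\approx\omega_0$. We bound the $L^q$ norm by \eqref{Lq} and get
\[
|\phi(x)|\lesssim\omega_0^{\frac nq-\frac1{n+1}}=\omega_0^{\frac n2-1}.
\]

The two cases show that $|\phi|\lesssim\omega^{\frac n2-1}$ wherever $w\ge0$.
Hence $\|\phi\|_{L^\infty(S_\mu)}\lesssim\mu^{\frac n2-1}$ for all
$\mu\in[\la^{1/3},\la]$. H\"older's inequality between this and \eqref{Lq}
gives the first bound in \eqref{B}. H\"older's inequality between \eqref{tail}
and \eqref{supout} gives the second. This completes the proof of
Theorem \ref{main}. \qed

\section{Remarks on the scope of the argument}

For an eigenfunction, the bounds \eqref{A} and \eqref{B} on the shells
$\mu=2^{-j}\la$ form a geometric progression in $j$. Its ratio differs from
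$1$ unless $\delta=\frac1{n+3}$ or $\delta=\frac1n$. For all other exponents,
and always for $p=\infty$, summation recovers the unweighted estimates of
\cite{KT}:
\[
\|P_{\la^2}\|_{L^2\to L^p}\lesssim
\max\big(\la^{-\delta},\ \la^{\frac{n\delta-1}3},\ \la^{n\delta-1}\big).
\]
The two exceptional exponents need arguments beyond Theorem \ref{main}, here as
in \cite{KT}. The case $p=\frac{2n}{n-2}$ is Karadzhov's estimate \cite{Ka}.
The case $p=\frac{2(n+3)}{n+1}$ was settled in \cite{JLR1} for $n\ge3$. For
$n=2$ see Xie and Zhang \cite{XZ}, who also report an independent proof by
Jeong, Lee and Ryu.

Koch and Tataru also sketch an extension to other potentials of quadratic
growth \cite[Theorem 4]{KT}. We do not reprove that extension. Mehler's
formula and the moment recursion both use the exact form of the potential, and
for general potentials one should turn to \cite{KT} and \cite{KTZ}.

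\end{document}
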